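\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\chH}{\check H}
\newcommand{\ul}{\underline}
\newcommand{\up}{\underline p}
\newcommand{\utau}{\underline \tau}
\newcommand{\uxi}{\underline \xi}
\newcommand{\ueta}{\underline \eta}
\newcommand{\uzeta}{\underline \zeta}
\newcommand{\D}{\partial}
\newcommand{\Id}{{\rm Id}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{exam}[theo]{Example}
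\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A Short Construction of Kreiss Symmetrizers for Viscous Systems
with Variable Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gu\`es, M\'etivier,
Williams and Zumbrun on the existence of K-families of low-frequency
symmetrizers for viscous perturbations of hyperbolic systems with
characteristics of variable multiplicity. The proof does not use the block
structure normal form. A contour integral gives a Hermitian form which is
conserved by the inviscid equation in the normal variable, and the mean of
this form along the viscous flow is the symmetrizer. The same argument shows
that only half of the decoupling condition on crossing modes is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

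The stability theory of boundary layers and shock layers for systems
\begin{equation}\label{visc}
A_0(u)\D_t u+\sum_{j=1}^d A_j(u)\D_j u
-\varepsilon\sum_{j,k=1}^d\D_j\big(B_{jk}(u)\D_k u\big)=0,
\qquad x_d>0,
\end{equation}
rests on symmetrizers for the linearized equations. After a Fourier--Laplace
transform in the tangential variables, the difficulty at low frequencies is
carried by an $N\times N$ system
\begin{equation}\label{ode}
\D_x u=\chH(p,\zeta,\rho)\,u .
\end{equation}
Here $p$ is the background state, $\zeta=(\tau,\eta,\gamma)$ is the direction
of the frequency and $\rho$ is its size. The inviscid problem corresponds to
$\rho=0$. One looks for smooth Hermitian matrices $\Sigma$ with
$\re(\Sigma\chH)\ge c(\gamma+\rho)$. A \emph{K-family} is a family of such
matrices whose positive part becomes arbitrarily large compared with the
negative part. It can be fitted to any uniformly stable boundary condition,
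and then yields the maximal estimates.

For strictly hyperbolic inviscid systems the construction is due to Kreiss
\cite{Kr}, with a complement by Ralston \cite{Ra}. It needs a normal form near
glancing points, the \emph{block structure} of Majda and Osher \cite{MO}.
M\'etivier \cite{Me1} established this form for constant multiplicities.
M\'etivier and Zumbrun \cite{MZ2} extended it to geometrically regular roots,
and also treated the totally nonglancing roots of symmetric systems; see
\cite{Me3} for later work on the inviscid problem. Viscous systems with
constant multiplicities are treated in \cite{MZ1,MZ3,Me2}. Variable
multiplicities, which occur in magnetohydrodynamics, were reached by Gu\`es,
M\'etivier, Williams and Zumbrun, who proved in particular the following.

\begin{theo}[{\cite[Theorem 1.1]{GMWZ}}]\label{th11}
Let \eqref{visc} be symmetric dissipative and satisfy
Assumption~$\ref{ass}$. If each characteristic root is totally nonglancing or
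semi-simple with constant multiplicity, then \eqref{ode} has K-families of
symmetrizers near $\rho=0$.
\end{theo}

Their main theorem \cite[Theorem 3.7]{GMWZ} is more general. It allows
nonsymmetric systems, and crossing roots that glance to any order, under a
condition called (BS). The purpose of this paper is to give a simpler proof of
that theorem in full, and so of Theorem~\ref{th11}. The other parts of
\cite{GMWZ}, such as the high-frequency analysis, are not considered.

The proof in \cite{GMWZ} puts the inviscid matrix in block structure form
using \cite{MZ2}, and computes in that basis the corner entries of the
derivatives of $\chH$ in $\gamma$ and $\rho$. It then changes basis again by
Ralston's lemma. Finally it builds $\Sigma$ from a Hankel matrix and three
corrections, one given by the implicit function theorem and two skew-symmetric
ones. We replace these steps by two formulas.

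$\bullet$ A \emph{contour integral}, \eqref{defF} below, gives a smooth
Hermitian form $F$ which is exactly conserved by \eqref{ode} when
$\gamma=\rho=0$. Its value at the base point, and its action on eigenvectors,
are read from residues.

$\bullet$ The \emph{mean of $-F$ along the flow} of \eqref{ode} over a long
interval is a symmetrizer. Indeed, averaging turns positivity on eigenvectors
into positivity on the whole generalized eigenspace (Lemma~\ref{lemav}). This
deals with $\gamma$ and $\rho$ at once, and it applies equally to elliptic,
totally nonglancing and glancing modes.

Nothing is quoted beyond standard linear algebra and Cauchy's formula. The
proof also gives a little more than \cite{GMWZ}: the viscous coupling between
incoming and outgoing modes may be triangular instead of block diagonal.

Several ingredients are borrowed. The Hankel matrix at the base point, and the
inductive choice of its entries, are Kreiss' \cite{Kr}. The use of $SA_d$ at
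totally nonglancing roots comes from \cite{MZ2}. Writing Hankel and B\'ezout
forms as residues goes back to Hermite (see \cite{KN}). B\'ezout forms are a
classical source of energies for scalar hyperbolic equations (see \cite{Ni}),
and were used for scalar mixed problems by Sakamoto \cite{Sa}. The mean is a
finite version of Lyapunov's integral, which is used for elliptic blocks in
\cite{MZ3}, and it does the work of a compensating matrix in the sense of
\cite{SK}. We have not found the two formulas used in this way in the
literature.

\section{The low-frequency problem}

We write $(u,v)=v^*u$ and $\re M=\frac12(M+M^*)$. An underlined function is
evaluated at the base point under consideration. Numbered references to
\cite{GMWZ} are to its arXiv version.

\subsection{Structural assumptions}

Linearize \eqref{visc} at a constant state $p$ in an open set $\cU$, scale
$\varepsilon$ to $1$ and multiply by $A_0^{-1}$. We keep the names $A_j(p)$,
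$B_{jk}(p)$ for the new coefficients and set
$$
A(p,\xi)=\sum_j\xi_jA_j(p),\qquad B(p,\xi)=\sum_{j,k}\xi_j\xi_kB_{jk}(p).
$$
The hypotheses of \cite[Section 2.1]{GMWZ} include the following ones, and we
need no others.

\begin{ass}\label{ass}
\textup{(A1)} The $A_j$ and $B_{jk}$ are smooth real $N\times N$ matrices. In
a splitting $u=(u^1,u^2)\in\RR^{N-N'}\times\RR^{N'}$ one has
$B_{jk}=\diag(0,B^{22}_{jk})$, and $A_d$, $A_d^{11}$, $B_{dd}^{22}$ are
invertible.

\textup{(A2)} There is $c>0$ such that, for $\xi\in\RR^d$, the eigenvalues of
$iA(p,\xi)+B(p,\xi)$ have real part at least $c|\xi|^2/(1+|\xi|^2)$.
\end{ass}

Applying (A2) to $\rho\xi$ with $\rho>0$ gives
\begin{equation}\label{diss}
{\rm spec}\,\big(iA(p,\xi)+\rho B(p,\xi)\big)\subset
\Big\{\re\mu\ge\frac{c\rho|\xi|^2}{1+\rho^2|\xi|^2}\Big\}.
\end{equation}
Letting $\rho\to0$, for $\xi$ and for $-\xi$, shows that $A(p,\xi)$ has real
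eigenvalues.

\begin{defi}\label{defsym}
The system is symmetric dissipative if there is a smooth real symmetric matrix
$S(p)>0$ such that the $SA_j$ are symmetric and, for $\xi\neq0$, the matrix
$\re(SB(p,\xi))$ is nonnegative with a kernel of dimension $N-N'$.
\end{defi}

Because of our normalization, $S$ is the matrix written $SA_0$ in \cite{GMWZ}.

\subsection{The reduced system}

Write the tangential frequency as $\rho\zeta$, with $\zeta=(\tau,\eta,\gamma)$
in the unit sphere $S^d$, and let $\overline S^d_+=S^d\cap\{\gamma\ge0\}$. With
$x=x_d$ and
$$
B_{**}=\sum_{j,k<d}\eta_j\eta_kB_{jk},\qquad
B_{*d}=\sum_{j<d}\eta_j(B_{jd}+B_{dj}),
$$
the transformed equation is
\begin{equation}\label{second}
\rho\big(\gamma+i\tau+iA(p,\eta,0)\big)u+A_d\D_xu
+\rho^2B_{**}u-i\rho B_{*d}\D_xu-B_{dd}\D_x^2u=0 .
\end{equation}
By (A1) this is a first order system $\D_xU=G(p,\rho\zeta)U$ for
$U=(u,\D_xu^2)$. The matrix $G$ is smooth, and
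$$
G(p,0)=\begin{pmatrix}0&*\\0&P_0\end{pmatrix},\qquad
P_0=(B^{22}_{dd})^{-1}\big(A_d^{22}-A_d^{21}(A_d^{11})^{-1}A_d^{12}\big).
$$
Since $A_d$ is invertible, so is $P_0$. Hence, for small $\rho$, the invariant
space of $G$ belonging to its $N$ small eigenvalues is a smooth graph over the
variable $u$. In this variable $G$ acts on it by a smooth matrix
$H(p,\rho\zeta)$ with $H(p,0)=0$. Therefore $H=\rho\chH(p,\zeta,\rho)$ with
$\chH$ smooth. This is the matrix in \eqref{ode}.

\begin{lem}\label{lemH}
Let $\cB=B_{**}-iB_{*d}\chH-B_{dd}\chH^2$. Then
\begin{equation}\label{eqH}
\chH=-A_d^{-1}\big(\gamma+i\tau+iA(p,\eta,0)+\rho\,\cB\big).
\end{equation}
Suppose that $\chH u=i\xi_du$ with $u\ne0$ and $\xi_d$ real, and put
$\xi=(\eta,\xi_d)$. Then $\xi\ne0$ and $\cB u=B(p,\xi)u$. If moreover
$\gamma\ge0$ and $\rho\geq 0$, then $\gamma=\rho=0$.
\end{lem}

\begin{proof}
For every $u_0$, the function $e^{x\rho\chH}u_0$ solves \eqref{second}.
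Substituting and dividing by $\rho$ gives \eqref{eqH}, which extends to
$\rho=0$ by continuity. If $\chH u=i\xi_du$, then
$\cB u=(B_{**}+\xi_dB_{*d}+\xi_d^2B_{dd})u=B(p,\xi)u$, and \eqref{eqH} becomes
$$
\big(iA(p,\xi)+\rho B(p,\xi)\big)u=-(\gamma+i\tau)u .
$$
Since $\zeta\neq0$, this forces $\xi\ne0$. If $\gamma,\rho\ge0$, then
\eqref{diss} gives $\rho=0$. Then $\gamma=0$, because $A(p,\xi)$ has real
eigenvalues.
\end{proof}

In particular, the number $N_-$ of eigenvalues of $\chH$ in $\{\re\mu<0\}$ is
constant for $\gamma\geq0$, $\rho\ge0$, $\gamma+\rho>0$.

\subsection{Multiple roots}

A \emph{characteristic root} is a real zero $(\up,\utau,\uxi)$, with
$\uxi=(\ueta,\uxi_d)\neq0$, of $\Delta=\det(\tau+A(p,\xi))$. Let $m$ be its
multiplicity in $\tau$. The definitions below are those of
\cite[Section 4]{GMWZ}, except for (BS$'$). They are all invariant under
positive dilations of $(\utau,\uxi)$.

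Let $\ul\Delta$ be the part of degree $m$ in the Taylor expansion of
$\Delta(\up,\cdot)$ at $(\utau,\uxi)$. Let $\Gamma_+$ be its cone of
hyperbolicity, that is, the connected component of $dt$ in
$\{\ul\Delta\ne0\}$.

\begin{defi}
The root is totally incoming if $dx_d\in\Gamma_+$, and totally outgoing if
$-dx_d\in\Gamma_+$. In both cases it is called totally nonglancing.
\end{defi}

\begin{defi}\label{defreg}
The root is geometrically regular if, near $(\up,\uxi)$, there are $m$ real
functions $\lambda_j(p,\xi)$ and $m$ linearly independent vectors
$e_j(p,\xi)\in\CC^N$, smooth and analytic in $\xi$, with
$Ae_j=\lambda_je_j$ and $\ul\lambda_j=-\utau$. If the $\lambda_j$ all
coincide, the root is semi-simple with constant multiplicity.
\end{defi}

As in \cite{GMWZ} (see Remark 4.17 there), the domain of analyticity does not
depend on $p$. We use analyticity only in $\xi_d$: the functions extend
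smoothly, and holomorphically in $\xi_d$, to a complex neighborhood of
$\uxi_d$.

Consider a geometrically regular root. Complete the $e_j$ by a basis of the
invariant space belonging to the other eigenvalues of $A$. By Riesz' formula
for the spectral projector, this basis can be taken with the same regularity.
Let $\ell_1,\dots,\ell_m$ be the first $m$ rows of the dual basis. In this
basis, for real $(p,\tau,\eta)$ and complex $\xi_d$ near the root,
\begin{equation}\label{diagA}
\tau+A(p,\xi)=\diag\big(\tau+\lambda_1,\dots,\tau+\lambda_m,\,C\big),
\qquad\det C\ne0 .
\end{equation}
As $A_d$ is invertible, $\Delta(\up,\utau,\ueta,\cdot)$ is a nonzero
polynomial. So there are integers $\nu_j\ge1$ and real numbers $\beta_j\ne0$
such that
\begin{equation}\label{nu}
\utau+\lambda_j(\up,\ueta,\uxi_d+z)=\beta_jz^{\nu_j}+O(z^{\nu_j+1}).
\end{equation}
Let $J_O$ be the set of $j$ with $\nu_j$ odd and $\beta_j<0$, and let $J_I$ be
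its complement. Introduce the $m\times m$ matrix
$$
B^\sharp=\big(\ul\ell_j\,B(\up,\uxi)\,\ul e_{j'}\big)_{j,j'}
=\begin{pmatrix}B^\sharp_{II}&B^\sharp_{IO}\\
B^\sharp_{OI}&B^\sharp_{OO}\end{pmatrix}.
$$

\begin{defi}\label{defBS}
A geometrically regular root satisfies \textup{(BS)} if the $e_j$ can be
chosen so that $B^\sharp_{IO}=0$, $B^\sharp_{OI}=0$ and $\re B^\sharp>0$. It
satisfies \textup{(BS$'$)} if they can be chosen so that
$$
B^\sharp_{OI}=0,\qquad\re B^\sharp_{II}>0,\qquad\re B^\sharp_{OO}>0 .
$$
\end{defi}

Clearly (BS) implies (BS$'$). The vanishing of $B^\sharp_{IO}$ or of
$B^\sharp_{OI}$ does not depend on the choice of the $e_j$. Indeed the spans of
the $\ul e_j$ for $j\in J_I$ and for $j\in J_O$ are limits, as $z\to0$, of
sums of eigenspaces of $A(\up,\ueta,\uxi_d+z)$ which are determined by the
germs \eqref{nu}.

\section{The main results}

\subsection{K-families}

Fix a base point $(\up,\uzeta,0)$ with $\uzeta\in\overline S^d_+$. We recall
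Definitions 3.4 and 3.5 of \cite{GMWZ}.

\begin{defi}\label{defK}
A smooth symmetrizer for $\chH$ is a smooth Hermitian matrix $\Sigma$, defined
near the base point, such that
$$
\re(\Sigma\chH)=\sum_kW_k^*\Sigma_kW_k,\qquad\sum_kW_k^*W_k>0 .
$$
Here all the matrices are smooth, and each $\Sigma_k$ is either positive
definite or equal to $\gamma\Sigma_{k,1}+\rho\Sigma_{k,2}$ with
$\Sigma_{k,1}$ and $\Sigma_{k,2}$ positive definite.

Smooth symmetrizers $\Sigma^\kappa$, on neighborhoods which may depend on
$\kappa$, form a K-family if
\begin{equation}\label{Kineq}
\ul\Sigma^\kappa\ge C_\kappa\Pi_+^*\Pi_+-\Pi_-^*\Pi_-,
\qquad \lim_{\kappa\to+\infty}C_\kappa=+\infty ,
\end{equation}
where $\Pi_\pm$ are the projectors of a fixed splitting
$\CC^N=\EE^+\oplus\EE^-$ with $\dim\EE^-=N_-$.
\end{defi}

If $\chH$ is replaced by a smooth conjugate $W^{-1}\chH W$, then a fixed
multiple of $W^*\Sigma^\kappa W$ is again a K-family. So the basis used to
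define $H$ plays no role.

\begin{theo}\label{main}
Let Assumption~$\ref{ass}$ hold. Suppose that for each characteristic root
$(\up,\tau,\xi)$ with $|\xi|=1$ one of the following is true:

\quad i) the root satisfies \textup{(BS$'$)};

\quad ii) the system is symmetric dissipative and the root is totally
nonglancing.

\noindent Then for every $\uzeta\in\overline S^d_+$ there is a K-family of
smooth symmetrizers for $\chH$ near $(\up,\uzeta,0)$.
\end{theo}

With (BS) in place of (BS$'$), this is \cite[Theorem 3.7]{GMWZ}.
Theorem~\ref{th11} follows from it and from the next statement, which is
\cite[Theorem 3.8]{GMWZ} and is proved in Section~\ref{secconst}.

\begin{prop}\label{propconst}
Semi-simple roots with constant multiplicity satisfy \textup{(BS)}.
\end{prop}

\subsection{Block reduction}

Let $\mu$ be an eigenvalue of $\ul\chH$, with generalized eigenspace $\EE_\mu$
of dimension $n$. The Riesz projector gives, near the base point, a smooth
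$N\times n$ matrix $V=V_\mu$ of rank $n$ and a smooth $n\times n$ matrix
$H_\mu$ such that
\begin{equation}\label{block}
\chH V=VH_\mu,\qquad \ul V\CC^n=\EE_\mu,\qquad
\ul H_\mu-\mu\ \text{ is nilpotent}.
\end{equation}
We identify $\CC^n$ with $\EE_\mu$ by means of $\ul V$.

\begin{defi}\label{defgood}
The eigenvalue $\mu$ has property \textup{(K)} if there are linear coordinates
$(w^+,w^-)$ on $\EE_\mu$, one group possibly empty, such that for each
$\kappa\ge1$ there is a smooth Hermitian matrix $\Sigma_\mu$ near the base
point with the following properties.

\textup{(K1)} The matrix $\re(\Sigma_\mu H_\mu)$ is positive definite, or is
equal to $\gamma\Sigma_1+\rho\Sigma_2$ with $\Sigma_1,\Sigma_2$ smooth and
positive definite.

\textup{(K2)} The form $\ul\Sigma_\mu$ is nondegenerate, is nonpositive on
$\{w^+=0\}$, and is bounded below by $\kappa|w^+|^2-|w^-|^2$.
\end{defi}

\begin{lem}\label{lemglue}
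If every eigenvalue of $\ul\chH$ has property \textup{(K)}, then $\chH$ has a
K-family near the base point.
\end{lem}

\begin{proof}
Let $\cV$ be the invertible matrix with column blocks $V_\mu$, and let $W_\mu$
be the row blocks of $\cV^{-1}$. Put $\Sigma=\sum W_\mu^*\Sigma_\mu W_\mu$.
Since $W_\mu\chH=H_\mu W_\mu$, we have
$\re(\Sigma\chH)=\sum W_\mu^*\re(\Sigma_\mu H_\mu)W_\mu$. By (K1), $\Sigma$ is
a smooth symmetrizer. Let $\EE^\pm$ be the sum over $\mu$ of the spaces
$\{w^\mp=0\}$. By (K2) and the equivalence of norms, a multiple of $\Sigma$ by
a constant independent of $\kappa$ satisfies \eqref{Kineq}.

It remains to compute $\dim\EE^-$, which we do by the usual inertia argument.
Fix $\kappa$, and take a point close to the base point with $\gamma\geq0$ and
$\rho>0$. There $\re(\Sigma\chH)>0$, so for $u\ne0$ the function
$x\mapsto(\Sigma e^{x\chH}u,e^{x\chH}u)$ is strictly increasing. It tends to
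$0$ at $+\infty$ if $u$ is in the stable space of $\chH$, and at $-\infty$ if
$u$ is in the unstable space. Thus $\Sigma$ is negative definite on the first
space and positive definite on the second. It therefore has $N_-$ negative and
$N-N_-$ positive eigenvalues. The same holds for $\ul\Sigma$, which is
nondegenerate. Now $\ul\Sigma\le0$ on $\EE^-$ and $\ul\Sigma>0$ on $\EE^+$.
Hence $\dim\EE^-\le N_-$ and $\dim\EE^+\le N-N_-$, and both are equalities.
\end{proof}

If $\mu=i\uxi_d$ is purely imaginary, Lemma~\ref{lemH} shows that
$\ul\gamma=0$ and that $(\up,\utau,\uxi)$, with $\uxi=(\ueta,\uxi_d)$, is a
characteristic root. We call it the root associated with $\mu$.
Theorem~\ref{main} thus follows from Lemma~\ref{lemglue} and the next three
results.

\begin{prop}\label{propell}
If $\re\mu\ne0$, then $\mu$ has property \textup{(K)}.
\end{prop}

\begin{theo}\label{thsym}
If the system is symmetric dissipative, $\re\mu=0$ and the associated root is
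totally nonglancing, then $\mu$ has property \textup{(K)}.
\end{theo}

\begin{theo}\label{threg}
If $\re\mu=0$ and the associated root satisfies \textup{(BS$'$)}, then $\mu$
has property \textup{(K)}.
\end{theo}

\section{Averaging along the flow}

\subsection{The averaging lemma}

\begin{lem}\label{lemav}
Let $J$ be a nilpotent $n\times n$ matrix, and let $M$ be a Hermitian matrix
which is positive definite on $\ker J$. Then
$\int_0^Te^{xJ^*}Me^{xJ}dx>0$ for all large $T$.
\end{lem}

\begin{proof}
By compactness of the unit sphere, there are $c>0$ and $C>0$ such that
$(Mv,v)\ge c|v|^2-C|Jv|^2$ for all $v$. For $v_0\neq0$, the function
$v(x)=e^{xJ}v_0$ is a polynomial of degree less than $n$, and $Jv=v'$. These
polynomials lie in a finite dimensional space, on which differentiation is
bounded for the norm of $L^2(0,1)$. By scaling,
$\int_0^T|v'|^2\le C_nT^{-2}\int_0^T|v|^2$. Therefore
$$
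\int_0^T(Mv,v)\,dx\ge(c-CC_nT^{-2})\int_0^T|v|^2dx>0
$$
as soon as $T^2>CC_n/c$.
\end{proof}

For a block \eqref{block} and a smooth Hermitian $n\times n$ matrix
$M(p,\zeta,\rho)$, set
\begin{equation}\label{mean}
\la M\ra=\frac1T\int_0^Te^{x(H_\mu-\mu)^*}M\,e^{x(H_\mu-\mu)}\,dx .
\end{equation}
This matrix is smooth and Hermitian. Since $H_\mu$ commutes with its
exponentials,
\begin{equation}\label{comm}
\re\big(\la M\ra H_\mu\big)=\big\la\re(MH_\mu)\big\ra .
\end{equation}
Suppose that $\ul M$ is positive definite on $\ker(\ul H_\mu-\mu)$, and fix $T$
large. Then Lemma~\ref{lemav} gives $\la M\ra>0$ at the base point, and hence
near it.

\begin{proof}[Proof of Proposition~$\ref{propell}$]
Let $\sigma$ be the sign of $\re\mu$. On $\ker(\ul H_\mu-\mu)$ the form
$\re(\sigma\ul H_\mu)$ equals $|\re\mu|\,|w|^2$. By \eqref{comm}, the matrix
$\sigma\la\Id\ra$ satisfies (K1) for $T$ large. It is definite, of sign
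$\sigma$. If $\sigma>0$, a large multiple satisfies (K2) with $w=w^+$. If
$\sigma<0$, a small multiple satisfies (K2) with $w=w^-$.
\end{proof}

\subsection{Fluxes}

From now on $\mu=i\uxi_d$ is purely imaginary. Put
$$
Q(p,\tau,\eta)=-A_d^{-1}\big(\tau+A(p,\eta,\uxi_d)\big),
\qquad\KK=\ker\ul Q=\ker\big(\utau+A(\up,\uxi)\big).
$$
Then \eqref{eqH} reads
\begin{equation}\label{eqHQ}
\chH=\mu+iQ-A_d^{-1}(\gamma+\rho\,\cB).
\end{equation}
Thus $\KK$ is the eigenspace of $\ul\chH$ for $\mu$, and $\EE_\mu$ is the
generalized kernel of $\ul Q$.

\begin{defi}\label{defflux}
A flux is a smooth Hermitian $N\times N$ matrix $F(p,\tau,\eta)$, defined near
$(\up,\utau,\ueta)$, such that $FQ$ is Hermitian and, for all nonzero
$u\in\KK$,
\begin{equation}\label{pos}
\re\big(\ul F\,\ul A_d^{-1}u,u\big)>0,\qquad
\re\big(\ul F\,\ul A_d^{-1}B(\up,\uxi)u,u\big)>0 .
\end{equation}
\end{defi}

\begin{prop}\label{propflux}
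Let $F$ be a flux. For $T$ large, $\Sigma_\mu=-\la V^*FV\ra$ satisfies
\textup{(K1)}, and $\ul\Sigma_\mu$ is the restriction of the form $-\ul F$ to
$\EE_\mu$.
\end{prop}

\begin{proof}
Since $F$ and $FQ$ are Hermitian, $\re\big(F(\mu+iQ)\big)=0$. Hence
\eqref{block} and \eqref{eqHQ} give the exact identity
\begin{equation}\label{exact}
\re(-V^*FVH_\mu)=\gamma M_1+\rho M_2,
\end{equation}
where
$$
M_1=V^*\re(FA_d^{-1})V,\qquad M_2=V^*\re(FA_d^{-1}\cB)V .
$$
By Lemma~\ref{lemH}, $\ul\cB u=B(\up,\uxi)u$ for $u\in\KK$. So \eqref{pos} says
that $\ul M_1$ and $\ul M_2$ are positive definite on $\ker(\ul H_\mu-\mu)$.
For $T$ large, $\la M_1\ra$ and $\la M_2\ra$ are then positive definite near
the base point. By \eqref{comm},
$\re(\Sigma_\mu H_\mu)=\gamma\la M_1\ra+\rho\la M_2\ra$, which is (K1).

At the base point the right side of \eqref{exact} vanishes and $\mu$ is
imaginary. The integrand defining $\la V^*FV\ra$ is therefore independent of
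$x$ there, and $\ul\Sigma_\mu=-\ul V^*\ul F\,\ul V$.
\end{proof}

To prove Theorems~\ref{thsym} and \ref{threg}, it is thus enough to find, for
each $\kappa$, a flux $F$ such that $-\ul F$ satisfies (K2) on $\EE_\mu$.

\section{Construction of the fluxes}

\subsection{Proof of Theorem~\ref{thsym}}

Take $F=SA_d$. Both $F$ and $FQ=-S(\tau+A(p,\eta,\uxi_d))$ are symmetric.

\medbreak
{\bf a)} \emph{$F$ is a flux.} As $FA_d^{-1}=S$, the first inequality in
\eqref{pos} holds. The nonnegative form $\re(\ul SB(\up,\uxi))$ vanishes on
$\{u^2=0\}$. By Definition~\ref{defsym} this space, which has dimension $N-N'$,
is its whole kernel. If the second inequality failed for some nonzero
$u\in\KK$, we would thus have $B(\up,\uxi)u=0$. Then $-i\utau$ would be an
eigenvalue of $iA(\up,\uxi)+B(\up,\uxi)$, contrary to (A2).

\medbreak
{\bf b)} \emph{$\ul F$ is definite on $\KK$.} Choose an $\ul S$-orthonormal
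basis of eigenvectors of $A(\up,\uxi)$ whose first $m$ elements span $\KK$. In
this basis $\utau+A(\up,\uxi)=\diag(0,C)$ with $C$ invertible. Expanding the
determinant gives
$$
\ul\Delta(\tau,\xi)=\det C\,\det\big(\tau+A'(\xi)\big),
$$
where $A'(\xi)$ is the matrix of the form $\ul SA(\up,\xi)$ on $\KK$. The set
$\{\tau+A'(\xi)>0\}$ is convex, contains $dt$, and is both open and closed in
$\{\ul\Delta\ne0\}$. So it equals $\Gamma_+$. Hence on $\KK$ the form $\ul F$
is positive definite in the incoming case and negative definite in the outgoing
case.

\medbreak
{\bf c)} If $\ul Qv=u\in\KK$, then
$(\ul Fu,u)=(\ul F\,\ul Qv,u)=(v,\ul F\,\ul Qu)=0$, and $u=0$ by b). Thus
$\EE_\mu=\KK$. In the incoming case, a small multiple of $-\ul F$ satisfies
(K2) with $w=w^-$. In the outgoing case, a large multiple satisfies (K2) with
$w=w^+$. \qed

\subsection{Proof of Theorem~\ref{threg}}

We regard $(p,\tau,\eta)$ as real parameters. For small $z\in\CC$, evaluate
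$A$, $\lambda_j$, $e_j$, $\ell_j$ at $(p,\eta,\uxi_d+z)$, and put
$$
\phi_j(z)=\tau+\lambda_j,\qquad f_j(z)=\ell_j(z)A_d .
$$
Since $\tau+A=A_d(z-Q)$, the diagonal form \eqref{diagA} gives
\begin{gather}
f_j(z)(z-Q)=\phi_j(z)\ell_j(z),\label{left}\\
(z-Q)^{-1}=\sum_{j=1}^m\frac{e_j(z)f_j(z)}{\phi_j(z)}
+\text{a holomorphic function of }z .\label{resolv}
\end{gather}
Fix $r>0$ so small that these formulas hold near the disc $|z|\le r$, and that
each $\ul\phi_j$ vanishes in this disc only at $0$. All contour integrals are
over the circle $|z|=r$.

\medbreak
{\bf a)} \emph{The contour integral.} Let $q_1,\dots,q_m$ be holomorphic near
the disc, real for real $z$ and independent of the parameters. Define
\begin{equation}\label{defF}
F=\frac1{2\pi i}\oint R(z)\,dz,\qquad
R(z)=\sum_{j=1}^m\frac{q_j(z)}{\phi_j(z)}\,f_j(\bar z)^*f_j(z).
\end{equation}
For parameters near the base point the $\phi_j$ do not vanish on the circle, so
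$F$ is smooth. By \eqref{left},
$$
R(z)(z-Q)=Y(z):=\sum_jq_j(z)f_j(\bar z)^*\ell_j(z),
$$
and $Y$ is holomorphic in the disc. Hence $FQ=\frac1{2\pi i}\oint zR(z)\,dz$.
The $q_j$ and $\phi_j$ are real for real $z$, so $R(\bar z)=R(z)^*$. As the
circle is symmetric about the real axis, both $F$ and $FQ$ are Hermitian.

Let $u=\sum c_j\ul e_j$ be any element of $\KK$. Then
$z\ul R(z)u=\ul Y(z)u$, and Cauchy's formula gives $\ul Fu=\ul Y(0)u$. Since
$\ul F$ is Hermitian, it follows that for all $v\in\CC^N$
$$
\big(\ul F\,\ul A_d^{-1}v,u\big)
=\sum_jq_j(0)\,\big(\ul\ell_j(0)v\big)\,\bar c_j .
$$
With $D=\diag(q_j(0))$, the two quantities in \eqref{pos} are therefore
$(Dc,c)$ and $\re(DB^\sharp c,c)$. We shall take $q_j(0)=\theta_I$ for
$j\in J_I$ and $q_j(0)=\theta_O$ for $j\in J_O$, where
\begin{equation}\label{theta}
0<\theta_I<\min_j|\beta_j|,\qquad\theta_O>\kappa\max_j|\beta_j| .
\end{equation}
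Then $D>0$. By (BS$'$),
$$
\re(DB^\sharp)=\begin{pmatrix}
\theta_I\,\re B^\sharp_{II}&\frac12\theta_IB^\sharp_{IO}\\[2pt]
\frac12\theta_I(B^\sharp_{IO})^*&\theta_O\,\re B^\sharp_{OO}
\end{pmatrix},
$$
which is positive definite if $\theta_O$ is large enough. We fix such a
$\theta_O$. Then $F$ is a flux, whatever the other Taylor coefficients of the
$q_j$ may be.

\medbreak
{\bf b)} \emph{Coordinates on $\EE_\mu$.} For $u\in\EE_\mu$, expand
$\ul f_j(z)u=\sum_{a\ge0}u_{j,a}z^a$. We claim that the $u_{j,a}$ with
$0\le a<\nu_j$ are linear coordinates on $\EE_\mu$. By \eqref{diagA} and
\eqref{nu}, $\det(z-\ul Q)$ vanishes at $0$ to the order $\sum\nu_j$. So their
number is $\dim\EE_\mu$. If they all vanish, the functions
$\ul f_j(z)u/\ul\phi_j(z)$ are holomorphic in the disc, and \eqref{resolv}
gives
$$
u=\frac1{2\pi i}\oint(z-\ul Q)^{-1}u\,dz=0 .
$$
This proves the claim. Let $w^+$ consist of the $u_{j,a}$ with
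$a<(\nu_j-1)/2$, together with those for which $a=(\nu_j-1)/2$ and $j\in J_O$.
Let $w^-$ consist of the others. These coordinates do not depend on $\kappa$.

\medbreak
{\bf c)} \emph{Choice of the $q_j$.} Take
$$
q_j(z)=-\ul\phi_j(z)\sum_{k=0}^{\nu_j-1}h_{j,k}\,z^{-k-1},
$$
with real numbers $h_{j,k}$. By \eqref{nu}, $q_j$ is holomorphic and
$q_j(0)=-\beta_jh_{j,\nu_j-1}$. So the choice made in a) fixes
$h_{j,\nu_j-1}\ne0$ and leaves the other $h_{j,k}$ free. Put $h_{j,k}=0$ for
$k\ge\nu_j$. The residue of \eqref{defF} at the base point gives
\begin{equation}\label{hankel}
-(\ul Fu,u)=\sum_{j=1}^m\ \sum_{0\le a,b<\nu_j}
h_{j,a+b}\,\bar u_{j,a}u_{j,b}.
\end{equation}
It suffices to obtain (K2) for each $j$ separately, and we drop the index $j$.

The Hankel matrix $\mathcal H=(h_{a+b})$ vanishes below the antidiagonal, and
its antidiagonal entries equal $h_{\nu-1}\ne0$. It is thus nondegenerate. Its
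principal submatrix with indices $a\ge(\nu-1)/2$ is zero, except, when $\nu$ is
odd, for the diagonal entry at $a=(\nu-1)/2$. By \eqref{theta} this entry is
$$
-\theta_I/\beta\in\ ]-1,0[\quad\text{if }j\in J_I,\qquad\qquad
\theta_O/|\beta|>\kappa\quad\text{if }j\in J_O .
$$
In particular $\mathcal H\le0$ on $\{w^+=0\}$.

Let $\Lambda$ be the diagonal matrix of the form $\kappa|w^+|^2-|w^-|^2$. We
have just seen that $\mathcal H-\Lambda$ is positive definite on the indices
$a\ge(\nu-1)/2$. Set $h_k=0$ for odd $k<\nu-1$, and adjoin the indices
$a<(\nu-1)/2$ one at a time, in decreasing order. In the submatrix with indices
at least $a$, the free number $h_{2a}$ occurs only at the place $(a,a)$, and
all the other entries are already fixed. Choosing $h_{2a}$ large keeps this
submatrix of $\mathcal H-\Lambda$ positive definite. On reaching $a=0$ we have
$\mathcal H>\Lambda$. Thus (K2) holds, and Theorems~\ref{threg} and \ref{main}
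are proved. \qed

\section{Further remarks and examples}

\subsection{Constant multiplicity. Proof of Proposition~\ref{propconst}}
\label{secconst}

Note first that a semi-simple eigenvalue of locally constant multiplicity $m$
does meet Definition~\ref{defreg}. If $\pi(p,\xi)$ is its Riesz projector, take
$\lambda={\rm tr}(A\pi)/m$ and $e_j=\pi\ul e_j$, where the $\ul e_j$ are any
basis of the eigenspace at $(\up,\uxi)$.

As the $\lambda_j$ coincide, one of $J_I$, $J_O$ is empty, and any constant
change of the basis $e_j$ is allowed. We only have to achieve
$\re B^\sharp>0$. For small $\rho$ there are smooth matrices $E(\rho)$ and
$M(\rho)$, with $E(0)=(\ul e_1,\dots,\ul e_m)$ and $M(0)=-i\utau$, such that
$$
\big(iA(\up,\uxi)+\rho B(\up,\uxi)\big)E(\rho)=E(\rho)M(\rho).
$$
Differentiating at $\rho=0$ and multiplying on the left by the $\ul\ell_j$
gives $M'(0)=B^\sharp$. Applying \eqref{diss} to $(M(\rho)+i\utau)/\rho$ and
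letting $\rho\to0^+$, we find that the spectrum of $B^\sharp$ lies in
$\{\re\mu\ge c|\uxi|^2\}$. The matrix
$P=\int_0^\infty e^{-x(B^\sharp)^*}e^{-xB^\sharp}dx$ is then positive definite,
and $2\re(PB^\sharp)=\Id$. In the basis $(e_1,\dots,e_m)P^{-1/2}$, the matrix
$B^\sharp$ becomes $P^{1/2}B^\sharp P^{-1/2}$, whose real part is
$\frac12P^{-1}>0$. \qed

\subsection{One-sided coupling}

Condition (BS$'$) is strictly weaker than (BS).

\begin{exam}
\textup{Let $N=N'=d=2$, let $b\ne0$ be real, and take
$$
A(\xi)=\begin{pmatrix}\xi_1+\xi_2&0\\0&\xi_1-\xi_2\end{pmatrix},\qquad
B(\xi)=|\xi|^2\begin{pmatrix}1&b\\0&1\end{pmatrix}.
$$
Assumption~\ref{ass} holds, and the roots are simple except when $\xi_2=0$.
There $J_I=\{1\}$, $J_O=\{2\}$ and $B^\sharp=B(\xi)$. These double roots are
not totally nonglancing and do not satisfy (BS), but they satisfy (BS$'$). By
Theorem~\ref{main}, K-families exist.}
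\end{exam}

\begin{rem}
\textup{The other half of the decoupling condition cannot be dropped. By
\cite[Proposition 6.5]{GMWZ}, if a geometrically regular root has all
$\nu_j=1$ and $B^\sharp_{OI}\ne0$, then the corresponding block has no smooth
K-family. This applies to the example above with $B$ transposed. The asymmetry
is visible in \eqref{theta}: only $\theta_O$ has to grow with $\kappa$, and it
multiplies $B^\sharp_{OI}$ but not $B^\sharp_{IO}$.}
\end{rem}

\end{document}
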